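\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newcommand{\T}{\mathrm{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Errorless Recall at Linear Load\\ for Hebbian Networks of Non-monotonic Neurons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the storage of random binary patterns in a Hebbian network of $n$ neurons with a piecewise linear, non-monotonic transfer function. For the model of Yoshizawa, Morita and Amari, whose capacity was estimated in 1993 at about $0.4n$, we prove that the sharp threshold for errorless recall is $n/2$. Below the threshold, every pattern is recalled from every cue with a small constant fraction of errors, once the cue has been held for a bounded time. With a suitable constant self-coupling, the same Hebbian synapses recall $(1-\varepsilon)n$ patterns, and the cue need not be held. We also show that steep continuous versions of the model have no stable spurious equilibria. The proofs use Lyapunov functions that decrease as long as the set of incorrect neurons is sparse.
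\end{abstract}

\section{Introduction}

Recovering a stored pattern from a corrupted copy is the basic task of an associative memory. In the networks of \cite{H82,H84}, $m$ binary patterns of length $n$ are stored by Hebb's rule, so that the synaptic weights are the entries of the sample covariance matrix of the patterns. The rule is local and needs only one presentation of each pattern. Its weakness is the cross-talk among the patterns, which limits how many of them can be recalled without error.

For threshold neurons this limit is well understood. \cite{MPRV} found that about $n/(2\log n)$ random patterns can be stored if a typical pattern is to be a fixed point, and half as many if all of them are; see \cite{B99} for sharp upper bounds. \cite{KP88} established basins of attraction of linear radius in this regime. A linear load $m=\alpha n$ is possible when a fraction of wrong bits is tolerated \citep{N88}, with the well-known limit $\alpha\approx0.138$ \citep{AGS,S24}, and the free energy at linear load was recently identified by \cite{A26}. Errorless storage at linear or larger load can be obtained by changing the synapses, as in the pseudo-inverse rule \citep{KS87} and in models with higher order interactions \citep{D17}.

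Another approach keeps the Hebbian synapses and changes the neuron. \cite{M93} observed in simulations that a non-monotonic transfer function raises the capacity to about $0.32n$ and removes most spurious memories. \cite{YMA} introduced a piecewise linear version and obtained a capacity of about $0.4n$ by a geometric argument. Methods of statistical mechanics predict retrieval states with no cross-talk at linear load \citep{SF93}, up to $\alpha\approx0.41$ for the transfer function of \cite{BZ94}, who pointed out that the stability of such states is difficult to prove. \cite{YA96} derived a capacity of order $n/\sqrt{\log n}$ for a two-stage discrete dynamics. More recently, \cite{KM25} solved dynamical mean-field equations numerically and found $\alpha\approx0.36$ for Morita's function. They stressed that the earlier analyses of the piecewise linear model are local and characterize neither the retrieval dynamics nor the basins of attraction. To our knowledge, errorless recall from corrupted cues has not been proved for these networks at any positive load.

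This paper gives such a proof for piecewise linear neurons and determines their exact capacity. We obtain the threshold in closed form for a family of networks that contains the model of \cite{YMA}. For that model the threshold is $1/2$, above the previous estimates. Within the family it can be made arbitrarily close to $1$, the capacity of the pseudo-inverse rule. The recall results hold simultaneously for all patterns and for adversarially placed errors in the cue.

The main obstacle is that Hopfield's energy function is lost when the transfer function is not monotone. We work instead with the displacement from an errorless equilibrium, and construct two Lyapunov functions of the kind used for the Popov and circle criteria in control theory \citep{K02}. Neither decreases everywhere. The only unfavourable term in each derivative is a quadratic form in the vector of readout errors, and this form is under control while that vector is sparse. The Lyapunov function in turn keeps the vector sparse. Uniform bounds over small sets of neurons were used for threshold networks by \cite{KP88}, and ours are of the restricted isometry type of \cite{CT05}.

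Section 2 describes the model. Section 3 determines the capacity, Section 4 establishes recall, and Section 5 treats spurious equilibria. Section 6 discusses what remains open. All proofs are in the Appendix.

\section{Preliminary}

Let $\xi^1,\dots,\xi^m\in\{-1,1\}^n$ be the patterns, and let $X$ be the $n\times m$ matrix with these columns. Put
\[
\alpha_n=m/n,\qquad C=XX^{\T}/n,\qquad W=C-\theta I,
\]
where $\theta\in(0,1)$ may depend on $n$. The off-diagonal entries of $W$ are the Hebbian weights. Its diagonal entries all equal $\alpha_n-\theta$, so the usual network without self-coupling has $\theta=\alpha_n$.

For $\kappa\in(0,1)$, let $\sigma_\kappa(x)=\max\{-1,\min(1,x/\kappa)\}$. Let $\sigma_0$ be the sign function, where $\sigma_0(0)$ may take any value in $[-1,1]$. Scalar functions act on vectors coordinatewise. The potentials $u\in\mathbb{R}^n$ follow the standard equation
\begin{equation}\label{model}
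\dot u=-u+Wf(u),\qquad f(x)=\sigma_\kappa(x/\theta)-x/\theta .
\end{equation}
The transfer function $f$ rises near the origin and then falls with slope $-1/\theta$. The choice $\kappa=0$, $\theta=\alpha_n$ gives $f(x)=\sgn(x)-x/\alpha_n$. This is the model of \cite{YMA} with the gain matched to the load, and we call it the YMA model. For $\kappa>0$ the function $f$ is continuous.

With $v(t)=u(\theta t)/\theta$, equation (\ref{model}) becomes
\begin{equation}\label{dyn}
\dot v=-Cv+Ws,\qquad s=\sigma_\kappa(v).
\end{equation}
We call $s$ the readout. A trajectory is a locally absolutely continuous function $v$ on $[0,\infty)$, together with a measurable readout $s$, that satisfies (\ref{dyn}) almost everywhere. Trajectories exist from every initial point \citep{F88}, and they are unique if $\kappa>0$. For $\kappa=0$, our results apply to every trajectory.

A trajectory is said to \emph{recall} $\xi^\mu$ if its total error is finite:
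\[
\int_0^\infty\|s(t)-\xi^\mu\|_1\,dt<\infty .
\]
For $a\ge\kappa$, define
\[
\cE_\mu(a)=\{v\in\mathbb{R}^n:\ Cv=W\xi^\mu\ \text{ and }\ \xi^\mu_iv_i\ge a\text{ for all }i\}.
\]
Then $\cE_\mu(\kappa)$ is the set of equilibria with readout exactly $\xi^\mu$. We call these the errorless equilibria.

\begin{proposition}\label{p1}
A trajectory that recalls $\xi^\mu$ converges to a point of $\cE_\mu(\kappa)$.
\end{proposition}

If $\kappa>0$, recall therefore implies that $\sgn v(t)=\xi^\mu$ for all large $t$. If $\kappa=0$, the times at which some neuron has the sign opposite to $\xi^\mu$ form a set of finite measure.

Throughout, $\|\cdot\|$ is the Euclidean or operator norm, and $c$ denotes a positive constant that does not depend on $n$. All statements are for sufficiently large $n$.

\section{Capacity for errorless equilibria}

We use the following assumptions.

\begin{assumption}\label{a1}
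The entries of $X$ are independent and uniform on $\{-1,1\}$.
\end{assumption}

\begin{assumption}\label{a2}
As $n\to\infty$, $\alpha_n\to\alpha\in(0,1)$ and $\theta\to\theta_\infty\in(0,1)$.
\end{assumption}

\begin{assumption}\label{a3}
There is no self-coupling, that is, $\theta=\alpha_n$.
\end{assumption}

Assumption \ref{a1} is the usual model for the patterns, and Assumption \ref{a2} prescribes a linear load. Assumption \ref{a3} is imposed only where stated.

Let $g$ be a standard normal variable with distribution function $\Phi$. The ratio $E(\tau-g)_+/E(g-\tau)_+$ is continuous and strictly increasing in $\tau$, with range $(0,\infty)$. Hence, for each $\nu\in(0,1)$, there is a unique $\tau=\tau(\nu)$ such that
\begin{equation}\label{tau}
\nu^2E(\tau-g)_+=(1-\nu)^2E(g-\tau)_+ .
\end{equation}
Define $A(\nu)=\Phi(\tau(\nu))$ for $\nu\in(0,1)$, and $A(\nu)=0$ for $\nu\ge1$. The function $A$ is continuous and decreases strictly from $1$ to $0$ on $(0,1)$. By symmetry, $A(1/2)=1/2$.

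\begin{theorem}\label{t1}
Let $\kappa\in[0,1)$, and suppose Assumptions \ref{a1} and \ref{a2} hold.

(i) If $\alpha<A\{\theta_\infty/(1-\kappa)\}$, there are constants $a\in(\kappa,1)$ and $M>1$ such that, with probability $1-O(n^{-1})$, every set $\cE_\mu(a)$ contains a point $v$ with $\|v\|_\infty\le M$.

(ii) If $\alpha>A\{\theta_\infty/(1-\kappa)\}$, then with probability $1-O(n^{-1})$ every set $\cE_\mu(\kappa)$ is empty, and no trajectory recalls any pattern.
\end{theorem}

At an errorless equilibrium, the output $f(u)$ is exactly orthogonal to all the other patterns. This cancellation of the cross-talk is the mechanism considered by \cite{YMA}, \cite{SF93} and \cite{BZ94}. Theorem \ref{t1} determines when it is compatible with the correct signs.

Under Assumption \ref{a3}, the threshold is the unique root $\alpha_c(\kappa)$ of $\alpha=A\{\alpha/(1-\kappa)\}$. Since $A$ is decreasing and $A(1/2)=1/2$,
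\begin{equation}\label{ac}
(1-\kappa)/2\le\alpha_c(\kappa)\le1/2,\qquad\text{and in particular}\qquad\alpha_c(0)=1/2 .
\end{equation}

\section{Recall from corrupted cues}

The existence of an equilibrium does not show that the dynamics can find it. Our first step is to show that errorless equilibria with a margin have basins of macroscopic size.

\begin{proposition}\label{p2}
Suppose Assumptions \ref{a1}--\ref{a3} hold, and let $0\le\kappa<a<1$. There is a constant $d_0>0$ such that, with probability at least $1-e^{-cn}$, for every $\mu$, every trajectory that starts within distance $d_0\sqrt n$ of a point of $\cE_\mu(a)$ recalls $\xi^\mu$.
\end{proposition}

A ball of this radius contains states with a linear number of wrong signs, so the proposition goes beyond linear stability. It remains to reach such a ball from a binary cue $\eta\in\{-1,1\}^n$.

To \emph{hold the cue} for time $T$, we start from $v(0)=\eta$ and add to (\ref{dyn}), during $[0,T]$, the reflecting input that keeps $v$ in the box
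\[
\cB_\eta=\{v:\ a\le\eta_iv_i\le M\text{ for all }i\}.
\]
The input to neuron $i$ vanishes unless $\eta_iv_i\in\{a,M\}$, and then it points into the box. It uses no knowledge of the target pattern beyond the cue, and the readout equals $\eta$ throughout $[0,T]$. After time $T$, the network runs freely under (\ref{dyn}).

\begin{theorem}\label{t2}
Suppose Assumptions \ref{a1}--\ref{a3} hold, $\kappa\in[0,1)$ and $\alpha<\alpha_c(\kappa)$. Take $a$ and $M$ from Theorem \ref{t1}. There are constants $\rho,T_0>0$ such that the following holds with probability $1-O(n^{-1})$. For every $\mu$, every cue $\eta$ that differs from $\xi^\mu$ in at most $\rho n$ positions, and every $T\ge T_0$, the network recalls $\xi^\mu$ after the cue has been held for time $T$.
\end{theorem}

By (\ref{ac}), Theorems \ref{t1} and \ref{t2} give a sharp transition for the YMA model at $\alpha=1/2$. Below it, all patterns are recalled from corrupted cues. For $\alpha\in(1/2,1)$, no pattern is recalled from any initial state.

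When $\theta$ is small, the cue can simply be used as the initial state.

\begin{theorem}\label{t3}
Suppose Assumption \ref{a1} holds, $\kappa\in[0,1)$ and $0<\bar\alpha<(1+\kappa)/2$. There are constants $\theta_0,\rho>0$ such that, for $1\le m\le\bar\alpha n$, the following holds with probability at least $1-e^{-cn}$. For every $\theta\in(0,\theta_0]$, every $\mu$, and every cue $\eta$ that differs from $\xi^\mu$ in at most $\rho n$ positions, every trajectory with $v(0)=\eta$ recalls $\xi^\mu$.
\end{theorem}

Theorem \ref{t3} has two consequences. Taking $\kappa=0$ and $\theta=\alpha_n$ shows that the YMA model recalls freely, with an absolute error radius $\rho$, whenever $m\le\alpha_0n$ for an absolute constant $\alpha_0>0$. Taking $\kappa$ close to $1$ and $\theta=\theta_0$ gives free recall of $(1-\varepsilon)n$ patterns for any fixed $\varepsilon>0$. In the second case, all weights between distinct neurons are still Hebbian.

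\section{Spurious equilibria}

\cite{M93} and \cite{YMA} reported that spurious memories largely disappear with non-monotonic neurons. The next theorem makes this precise.

\begin{theorem}\label{t4}
Suppose Assumptions \ref{a1}--\ref{a3} hold. There is a constant $\kappa_0>0$ such that, with probability at least $1-e^{-cn}$:

(i) for $\kappa=0$, every equilibrium with no zero coordinate lies in $\bigcup_\mu\pm\cE_\mu(0)$;

(ii) for every $\kappa\in(0,\kappa_0]$, every equilibrium outside $\bigcup_\mu\pm\cE_\mu(\kappa)$ is unstable in the sense of Lyapunov.
\end{theorem}

For a steep continuous neuron, the readout at any stable equilibrium is therefore a stored pattern or its negative. If in addition $\alpha>\alpha_c(\kappa)$, Theorem \ref{t1} shows that there is no stable equilibrium at all. This agrees with the persistent irregular motion seen in simulations when recall fails.

\section{Discussion}

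The capacity in Theorem \ref{t1} is sharp, but the error radii in Theorems \ref{t2} and \ref{t3} are small constants that we have not optimized. For the YMA model with $\alpha_0<\alpha<1/2$, our proof requires the cue to be held. We do not determine the largest load at which a binary initial state suffices, and it may be smaller than $1/2$.

The analysis uses two features of (\ref{model}): the falling branch of $f$ is linear, and its slope is matched to $\theta$. Together they make the errorless equilibria a polytope in an affine space of dimension $n-m$. Morita's original smooth and bounded transfer function lacks this structure and is not covered.

Randomness enters Proposition \ref{p2} and Theorem \ref{t3} only through Lemma \ref{l1} below. These two results therefore hold for any set of binary patterns that satisfies the conclusions of that lemma.

\section{Appendix}

Let $\cR$ be the span of the patterns, $\Pi$ the orthogonal projection on $\cR$, and $C^+$ the Moore--Penrose inverse of $C$. For $S\subset\{1,\dots,n\}$, write $X_S$ for the rows of $X$ in $S$, and $B_{SS}$ for the corresponding principal submatrix of a matrix $B$. We use four published results.

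\smallskip
\noindent\textbf{(F1)} \citep{RV09}. There are absolute constants $c_0,K_0>0$ such that an $N\times m$ matrix $Y$ of independent uniform signs, with $N\ge m$, satisfies $P(\|Y\|>K_0\sqrt N)\le e^{-c_0N}$ and, for all $x>0$,
\[
P\{s_{\min}(Y)\le x(\sqrt N-\sqrt{m-1})\}\le(K_0x)^{N-m+1}+e^{-c_0N}.
\]

\noindent\textbf{(F2)} (Hanson--Wright inequality; \citealp{RV13}). Let $y$ have independent coordinates with mean $0$, variance $1$ and sub-Gaussian norm bounded by an absolute constant. For every fixed matrix $B$ and every $x>0$,
\[
P(|y^{\T}By-\tr B|>x)\le2\exp\{-c\min(x^2/\|B\|_F^2,\ x/\|B\|)\}.
\]

\noindent\textbf{(F3)} \citep[Theorem I, with moment parameter $12$]{OT18}. For a nonempty compact convex set $\cY\subset\mathbb{R}^n\setminus\{0\}$, let
\[
\delta(\cY)=E\Big(\sup_{y\in\cY}\ip{\mathbf g}{y}/\|y\|\Big)_+^2,\qquad\mathbf g\sim N(0,I).
\]
Fix $\varepsilon\in(0,1)$, and suppose that $\delta(\cY)\ge\varepsilon n$. Let $\Gamma$ be a $d\times n$ matrix of independent uniform signs. If $d\le(1-\varepsilon)\delta(\cY)$, then $\ker\Gamma$ meets $\cY$ with probability $1-O(n^{-2})$. If $d\ge(1+\varepsilon)\delta(\cY)$, then $\ker\Gamma$ misses $\cY$ with probability $1-O(n^{-2})$.

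\smallskip
\noindent\textbf{(F4)} \citep{O88}. Uniformly for $m\le N-10N/\log N$, the probability that the span of $m$ independent uniform vectors in $\{-1,1\}^N$ contains a sign vector other than these vectors and their negatives is $4\binom m3(3/4)^N+O\{(7/10)^N\}$.

\begin{lemma}\label{l1}
Suppose Assumption \ref{a1} holds, and fix $\bar\alpha<1$. There are constants $0<\lambda<1<\Lambda$ and $K$, depending only on $\bar\alpha$, and for each $\varepsilon\in(0,1)$ a constant $\rho_1(\varepsilon)>0$, such that for $1\le m\le\bar\alpha n$, with probability at least $1-e^{-cn}$:

(a) $X$ has rank $m$, and the nonzero eigenvalues of $C$ lie in $[\lambda,\Lambda]$;

(b) $\|C_{SS}-\alpha_nI\|\le\varepsilon$ and $\|\Pi_{SS}-\alpha_nI\|\le\varepsilon$ whenever $|S|\le\rho_1(\varepsilon)n$;

(c) every $r\in\cR$ equals $\Pi b$ for some $b$ with $\|b\|_\infty\le K\|r\|/\sqrt n$.
\end{lemma}

\noindent\textbf{Proof.}
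Take $\rho_1\le(1-\bar\alpha)/2$ and $k=\lfloor\rho_1n\rfloor$. It suffices to consider sets with $|S|=k$, of which there are at most $\exp\{n\rho_1\log(e/\rho_1)\}$. Let $G=X^{\T}X$ and $G_S=X_{S^c}^{\T}X_{S^c}$. By (F1), there are $\lambda,c_1\in(0,1)$, depending only on $\bar\alpha$, such that $G_S\succeq\lambda nI$ except with probability $2e^{-c_1n}$. For small $\rho_1$, a union bound makes this hold for all $S$. Since $G\succeq G_S$, part (a) follows from this and the norm bound in (F1).

Condition on $X_{S^c}$ with $G_S\succeq\lambda nI$, and let $B$ be either $I/n$ or $G_S^{-1}$. Then $\|B\|\le(\lambda n)^{-1}$ and $\|B\|_F^2\le(\lambda^2n)^{-1}$. For a unit vector $x\in\mathbb{R}^S$, the vector $X_S^{\T}x$ satisfies the hypotheses of (F2). A $1/4$-net of the unit sphere with at most $9^k$ points gives
\begin{equation}\label{net}
\|X_SBX_S^{\T}-(\tr B)I\|\le\varepsilon/4,
\end{equation}
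except with probability $2\cdot9^k\exp(-c_2\varepsilon^2n)$, where $c_2$ depends only on $\bar\alpha$. For small $\rho_1=\rho_1(\varepsilon)$, this again holds for all $S$. The choice $B=I/n$ gives the first bound in (b).

For the second bound, the Woodbury identity gives $\Pi_{SS}=H(I+H)^{-1}$ with $H=X_SG_S^{-1}X_S^{\T}$. The matrix $G_S^{-1}-G^{-1}$ has rank at most $k$ and norm at most $(\lambda n)^{-1}$. Hence $\tr G_S^{-1}$ is within $\rho_1/\lambda$ of $h=\tr G^{-1}$, and we may assume $\rho_1/\lambda\le\varepsilon/4$. By (\ref{net}), all eigenvalues of $H$ are within $\varepsilon/2$ of $h$. All eigenvalues of $\Pi_{SS}$ are then within $\varepsilon/2$ of $h/(1+h)$. The same is true of every diagonal entry of $\Pi$, and so of their average $\alpha_n$. This proves (b).

Part (c) is a Kashin representation; compare \cite{LV10}. Apply (b) with $\varepsilon_0=(1-\bar\alpha)/2$, and put $\rho_0=\rho_1(\varepsilon_0)$. For $y\in\cR$, let $S$ index its $\lfloor\rho_0n\rfloor$ largest coordinates in absolute value. Then $\|y_S\|^2\le\|\Pi_{SS}\|\|y\|^2\le(1-\varepsilon_0)\|y\|^2$. Also, $|y_i|\le\|y\|_1/(\rho_0n)$ for $i\notin S$. Thus $\varepsilon_0\|y\|^2\le\|y\|_1^2/(\rho_0n)$. With $K=(\varepsilon_0\rho_0)^{-1/2}$, the functional $y\mapsto\ip ry$ on $(\cR,\|\cdot\|_1)$ has norm at most $K\|r\|/\sqrt n$. Its Hahn--Banach extension to $\mathbb{R}^n$ is represented by the required vector $b$. $\square$

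\medskip
Under Assumption \ref{a2}, we apply Lemma \ref{l1} with $\bar\alpha=(1+\alpha)/2$. Note that (a) implies $\|W\|\le\Lambda$.

When a pattern $\xi=\xi^\mu$ and a point $v^*$ with $Cv^*=W\xi$ have been fixed, we write
\begin{equation}\label{wz}
w=v-v^*,\qquad z=s-\xi,\qquad\text{so that}\qquad\dot w=-Cw+Wz .
\end{equation}

\begin{lemma}\label{l2}
Let $a>\kappa$, $v^*\in\cE_\mu(a)$ and $\gamma=(a+\kappa)/2$. For every $v$ and every readout $s=\sigma_\kappa(v)$,
\[
\ip wz\ge\gamma\|z\|^2,\qquad\ip wz\ge(a-\kappa)\|z\|_1,\qquad|\supp z|\le\|w\|^2/(a-\kappa)^2 .
\]
\end{lemma}

\noindent\textbf{Proof.}
Suppose that $z_i\ne0$ and, by symmetry, that $\xi_i=1$. Then $s_i=1-|z_i|<1$, which forces $v_i\le\kappa s_i$. Hence $w_i$ and $z_i$ are both negative, and $|w_i|\ge a-\kappa+\kappa|z_i|$. The right side is at least $a-\kappa$. It is also at least $\gamma|z_i|$, because $|z_i|\le2$. The three bounds follow. $\square$

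\medskip
\noindent\textbf{Proof of Proposition \ref{p1}.}
Since $W\xi\in\cR$, there is a point $v^*$ with $Cv^*=W\xi$. By (\ref{wz}),
\[
w(t)=e^{-tC}w(0)+\int_0^te^{-(t-t')C}Wz(t')\,dt' .
\]
Here $z$ is integrable, $\|e^{-tC}\|\le1$ and $e^{-tC}\to I-\Pi$. By dominated convergence, $w(t)$ converges to a vector in $\ker C$. So $v(t)\to v^\infty$ with $Cv^\infty=W\xi$. If $\xi_iv_i^\infty<\kappa$ for some $i$, then $|z_i(t)|$ is bounded away from zero for large $t$, which contradicts integrability. $\square$

\medskip
\noindent\textbf{Proof of Theorem \ref{t1}.}
For $\nu\in(0,1)$ and $L\in[1,\infty]$, let
\[
\cY_L=\Big\{y\in\mathbb{R}^n:\ -L\le y_i\le1\text{ for all }i,\quad\sum_iy_i=\nu n\Big\}.
\]
These sets are nonempty, compact and convex, and they do not contain $0$. We first show that
\begin{equation}\label{sd}
\limsup_{n\to\infty}\frac{\delta(\cY_\infty)}n\le A(\nu)\le\lim_{L\to\infty}\liminf_{n\to\infty}\frac{\delta(\cY_L)}n .
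\end{equation}

Let $\tau=\tau(\nu)$, and put
\[
c_*=E(g-\tau)_+/\nu,\qquad t_*=\tau+c_*,\qquad Y=g-(g-\tau)_++c_* .
\]
Since $E(\tau-g)_+=\tau+E(g-\tau)_+$, equation (\ref{tau}) reads $\nu\tau=(1-2\nu)c_*$. Therefore $EY=(1-\nu)c_*=\nu t_*$, and $t_*>0$. Also $Y\le t_*$, with equality when $g>\tau$. These facts and Gaussian integration by parts give
\begin{equation}\label{Y}
EY^2=E(gY)-t_*\nu c_*+c_*\nu t_*=E(gY)=\Phi(\tau)=A(\nu).
\end{equation}

For the upper bound in (\ref{sd}), let $\ell_i=(g_i-\tau)_+$ and $\hat c=\sum_i\ell_i/(\nu n)$. Every $y\in\cY_\infty$ satisfies $\ip\ell y\le\sum_i\ell_i=\ip{\hat c\mathbf 1}y$. Hence $\ip{\mathbf g}y\le\|\mathbf g-\ell+\hat c\mathbf 1\|\,\|y\|$. As $\hat c\to c_*$ in $L^2$, we have $n^{-1}E\|\mathbf g-\ell+\hat c\mathbf 1\|^2\to EY^2=A(\nu)$.

For the lower bound, let $Y^L=\max(Y/t_*,-L)$, which takes values in $[-L,1]$. Its mean exceeds $\nu$, because $Y$ is unbounded below. Form the vector $(Y_i^L)$ from $\mathbf g$ coordinatewise. With probability tending to $1$, its coordinates sum to more than $\nu n$, and then a multiple of it by a factor in $(0,1)$ lies in $\cY_L$. The law of large numbers and Fatou's lemma give
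\[
\liminf_{n\to\infty}\delta(\cY_L)/n\ge\{E(gY^L)\}^2/E(Y^L)^2 .
\]
By (\ref{Y}), the right side tends to $A(\nu)$ as $L\to\infty$. This proves (\ref{sd}). In particular, $\delta(\cY_\infty)/n\to A(\nu)$.

Fix $\mu$, and let $\Gamma_\mu$ be the $(m-1)\times n$ matrix with entries $\xi_i^{\mu'}\xi_i^\mu$ for $\mu'\ne\mu$. Its entries are independent uniform signs. Change variables by
\begin{equation}\label{cv}
\xi_i^\mu v_i=1-\theta y_i/\nu .
\end{equation}
The equation $Cv=W\xi^\mu$ is the same as $C(\xi^\mu-v)=\theta\xi^\mu$. By Lemma \ref{l1}(a), we may assume that $X$ has rank $m$. The equation is then equivalent to $X^{\T}(\xi^\mu-v)=\theta ne_\mu$, where $e_\mu$ is the $\mu$th coordinate vector. In terms of $y$, it reads
\[
\Gamma_\mu y=0,\qquad\sum_iy_i=\nu n .
\]

For (i), choose $\nu\in(\theta_\infty/(1-\kappa),1)$ with $\alpha<A(\nu)$. By (\ref{sd}), there is a finite $L$ with $\liminf_n\delta(\cY_L)/n>\alpha$. By (F3) and a union bound, every $\ker\Gamma_\mu$ meets $\cY_L$ with probability $1-O(n^{-1})$. Then (\ref{cv}) gives the claim, with any fixed $a\in(\kappa,1-\theta_\infty/\nu)$ and $M=1+L$.

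For (ii), choose $\nu<\min\{1,\theta_\infty/(1-\kappa)\}$ with $\alpha>A(\nu)$. A point of $\cE_\mu(\kappa)$ would give $y_i\le\nu(1-\kappa)/\theta\le1$ for all $i$, and hence a point of $\cY_\infty\cap\ker\Gamma_\mu$. By (F3) and a union bound, all these intersections are empty with probability $1-O(n^{-1})$. Proposition \ref{p1} then rules out recall. $\square$

\medskip
\noindent\textbf{Proof of Proposition \ref{p2}.}
Let $\gamma=(a+\kappa)/2$. Apply Lemma \ref{l1} with $\varepsilon=\gamma\alpha/4$, so that $\varepsilon\le\gamma\theta/2$ for large $n$, and write $\rho_1=\rho_1(\varepsilon)$. Fix $v^*\in\cE_\mu(a)$, and define
\[
V=\tfrac12\|w\|^2+\Psi(v),\qquad\Psi(v)=\sum_i\int_{v_i^*}^{v_i}\{\sigma_\kappa(x)-\xi_i\}\,dx .
\]
Since $\sigma_\kappa$ is nondecreasing and $\sigma_\kappa(v_i^*)=\xi_i$, we have $0\le\Psi\le\ip wz$. Lemma \ref{l2} gives $\gamma\|z\|\le\|w\|$, so
\begin{equation}\label{equiv}
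\|w\|^2\le2V\le(1+2/\gamma)\|w\|^2 .
\end{equation}

Along a trajectory, $\Psi$ is locally absolutely continuous, and $\dot\Psi=\ip z{\dot w}$ almost everywhere. For $\kappa=0$, this uses $\Psi=\sum_i(|v_i|-\xi_iv_i)$ and the fact that $\dot v_i=0$ almost everywhere on $\{v_i=0\}$. By (\ref{wz}),
\begin{equation}\label{popov}
\dot V=\ip{w+z}{-Cw+(C-\theta I)z}=-w^{\T}Cw-\theta\ip wz+z^{\T}Wz .
\end{equation}

Let $R=(a-\kappa)\sqrt{\rho_1n}$. As long as $\|w\|\le R$, Lemma \ref{l2} shows that $z$ has at most $\rho_1n$ nonzero coordinates. Since $W=C-\alpha_nI$, Lemmas \ref{l1}(b) and \ref{l2} give $z^{\T}Wz\le\varepsilon\|z\|^2\le\theta\ip wz/2$. Hence, by (\ref{popov}),
\begin{equation}\label{diss}
\dot V\le-\tfrac12\theta(a-\kappa)\|z\|_1 .
\end{equation}
Choose $d_0>0$ with $(1+2/\gamma)d_0^2\le(a-\kappa)^2\rho_1/4$, and suppose that $\|w(0)\|\le d_0\sqrt n$. By (\ref{equiv}) and (\ref{diss}), $\|w\|\le R/2$ up to the first time at which $\|w\|=R$. By continuity there is no such time. Thus (\ref{diss}) holds for almost every $t\ge0$, and integrating it proves recall. $\square$

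\medskip
\noindent\textbf{Proof of Theorem \ref{t2}.}
We work on the events of Theorem \ref{t1}(i), Lemma \ref{l1} and Proposition \ref{p2}, the last applied with $a'=(a+\kappa)/2$ in place of $a$. Fix $\xi=\xi^\mu$ and $v^*\in\cE_\mu(a)\cap\cB_\xi$. Let $J$ be the diagonal matrix with entries $\xi_i\eta_i$. It exchanges $\cB_\xi$ and $\cB_\eta$, and
\begin{equation}\label{flip}
\|Jx-x\|\le2M\sqrt{\rho n}\qquad\text{whenever }\|x\|_\infty\le M .
\end{equation}
Put $\tilde v=Jv^*\in\cB_\eta$.

On $\cB_\eta$ the readout is $\eta$. While the cue is held, $v$ is therefore the gradient flow, constrained to $\cB_\eta$, of the convex function
\[
F(v)=\tfrac12v^{\T}Cv-v^{\T}W\eta .
\]
This flow exists and is unique, and $F$ is nonincreasing along it \citep{B73}. The reflecting input has nonpositive inner product with $v-\tilde v$. By convexity, $\frac d{dt}\frac12\|v-\tilde v\|^2\le F(\tilde v)-F(v)$. The box has diameter at most $M\sqrt n$, so integration gives
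\[
F(v(T))-F(\tilde v)\le M^2n/(2T).
\]
By (\ref{flip}), the gradient $\nabla F(\tilde v)=C(\tilde v-v^*)-W(\eta-\xi)$ has norm at most $4M\Lambda\sqrt{\rho n}$. Expanding $F$ about $\tilde v$, we obtain
\[
\lambda\|\Pi(v(T)-\tilde v)\|^2\le(v(T)-\tilde v)^{\T}C(v(T)-\tilde v)\le M^2n\,(T^{-1}+8\Lambda\sqrt\rho).
\]

Let $\hat v=Jv(T)\in\cB_\xi$ and $r=\Pi(\hat v-v^*)$. The last display and (\ref{flip}) give $\|r\|\le\zeta\sqrt n$, where
\[
\zeta=M\{(T_0^{-1}+8\Lambda\sqrt\rho)/\lambda\}^{1/2}+4M\sqrt\rho .
\]
By Lemma \ref{l1}(c), there is a vector $b$ with $\Pi b=r$ and $\|b\|_\infty\le K\zeta$. The point $v^{**}=\hat v-b$ satisfies $\Pi v^{**}=\Pi v^*$, so $Cv^{**}=W\xi$. Moreover,
\[
\min_i\xi_iv_i^{**}\ge a-K\zeta,\qquad\|v(T)-v^{**}\|\le(2M\sqrt\rho+K\zeta)\sqrt n .
\]
Take $T_0$ large and $\rho$ small, so that $K\zeta\le a-a'$ and $2M\sqrt\rho+K\zeta\le d_0$. Then $v^{**}\in\cE_\mu(a')$, and Proposition \ref{p2} applies from time $T$ onward. $\square$

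\medskip
\noindent\textbf{Proof of Theorem \ref{t3}.}
Choose $a\in(\kappa,1)$ and $\beta$ such that $\bar\alpha<\beta<\gamma=(a+\kappa)/2$, and put $q=\beta/\gamma<1$. Apply Lemma \ref{l1} with $\varepsilon=\beta-\bar\alpha$, and write $\rho_1=\rho_1(\varepsilon)$. We require $\theta_0\le\lambda$ and $K\theta_0/\lambda\le1-a$.

We first find an equilibrium near $\xi=\xi^\mu$. Lemma \ref{l1}(c), applied to $\theta C^+\xi$, gives a vector $b$ with $Cb=\theta\xi$ and $\|b\|_\infty\le K\theta/\lambda$. Hence $v^*=\xi-b\in\cE_\mu(a)$. For $v(0)=\eta$,
\begin{equation}\label{init}
\|w(0)\|\le(2\sqrt\rho+K\theta_0/\lambda)\sqrt n .
\end{equation}

Write $w=p+r$, where $r=\Pi w$. By (\ref{wz}),
\[
\dot p=-\theta(I-\Pi)z,\qquad\dot r=-Cr+(C-\theta I)\Pi z .
\]
Define $U=\frac12r^{\T}C^+r$ and $V=U+\|p\|^2/(2\theta)$. Since $\theta\le\lambda$, we have $\|I-\theta C^+\|\le1$. Therefore
\begin{align}
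\dot U&=-\|r\|^2+r^{\T}(I-\theta C^+)\Pi z\le-\|r\|^2+\|r\|\|\Pi z\|,\label{U}\\
\dot V&=\dot U-\ip wz+\ip r{\Pi z}\le-\ip wz-\|r\|^2+2\|r\|\|\Pi z\|\le-\ip wz+\|\Pi z\|^2.\label{V}
\end{align}

Consider the times before $\|w\|$ first reaches $R=(a-\kappa)\sqrt{\rho_1n}$. At these times $|\supp z|\le\rho_1n$, so Lemma \ref{l1}(b) gives $\|\Pi z\|^2\le\beta\|z\|^2$. By (\ref{V}) and Lemma \ref{l2},
\begin{equation}\label{diss2}
\dot V\le-(1-q)\ip wz\le-(1-q)(a-\kappa)\|z\|_1 .
\end{equation}
In particular, $\|p\|^2\le2\theta V(0)\le\|w(0)\|^2$.

We also need a bound on $r$ that is uniform in $\theta$. Lemma \ref{l2} gives
\[
\gamma\|z\|^2\le\ip pz+\ip r{\Pi z}\le(\|p\|+\sqrt\beta\,\|r\|)\|z\| .
\]
Hence $\|\Pi z\|\le\sqrt\beta\,\|z\|\le\|w(0)\|/\gamma+q\|r\|$. Put $H=\|w(0)\|/\{\gamma(1-q)\}$. By (\ref{U}), $\dot U\le0$ whenever $\|r\|\ge H$, and so whenever $U\ge H^2/(2\lambda)$. Since $U(0)\le H^2/(2\lambda)$, this bound on $U$ persists. It follows that $\|r\|^2\le2\Lambda U\le\Lambda H^2/\lambda$, and
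\[
\|w(t)\|\le K_1\|w(0)\|,\qquad K_1=1+\frac{\sqrt{\Lambda/\lambda}}{\gamma(1-q)} .
\]

The constant $K_1$ does not depend on $\theta$. By (\ref{init}), we can choose $\theta_0$ and $\rho$ so small that $K_1\|w(0)\|\le R/2$. Then $\|w\|$ never reaches $R$, and integrating (\ref{diss2}) over $[0,\infty)$ proves recall. $\square$

\medskip
\noindent\textbf{Proof of Theorem \ref{t4}.}
Let $v^\circ$ be an equilibrium with readout $s^\circ$. The equation $Cv^\circ=Ws^\circ$ gives $\theta s^\circ=C(s^\circ-v^\circ)$, so $s^\circ\in\cR$.

\emph{Step 1: spurious equilibria have many unsaturated neurons.} Let $\rho>0$ be a small constant and $k=\lfloor\rho n\rfloor$. Apply (F4) to $X_{S^c}$ for each set $S$ of size $k$. For small $\rho$, a union bound shows that, with probability at least $1-e^{-cn}$, the only sign vectors in the column span of any $X_{S^c}$ are the vectors $\pm\xi^\mu_{S^c}$. By Lemma \ref{l1}(b), we may also assume that $\|\Pi_{SS}\|<1$ for all these sets. Then no nonzero vector of $\cR$ is supported on $S$.

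Suppose that $s^\circ$ has at most $\rho n$ coordinates outside $\{-1,1\}$. It then agrees with some $\pm\xi^\mu$ outside a set of size $k$, and hence everywhere. So $v^\circ\in\pm\cE_\mu(\kappa)$. This proves (i). For (ii), it shows that $S_0=\{i:|v_i^\circ|<\kappa\}$ has more than $\rho n$ elements.

\emph{Step 2: large principal submatrices of $W$ have a positive eigenvalue.} Let $S_1$ and $S_2$ be disjoint sets of size $l=\lfloor\rho n/2\rfloor$. Condition on $X_{S_1}$ with $\|X_{S_1}\|^2\le\Lambda n$, a bound that holds on the event of Lemma \ref{l1}(a). The quantity $\|X_{S_1}X_{S_2}^{\T}\|_F^2$ is a quadratic form in the entries of $X_{S_2}$. Its matrix is positive semidefinite, with trace $l^2m$ and norm at most $\Lambda n$. By (F2), the form is at least $l^2m/2$, except with probability $2\exp\{-cl^2m/(\Lambda n)\}$. The exponent is of order $n^2$, so we may take a union bound over the at most $4^n$ pairs $(S_1,S_2)$.

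For $S=S_1\cup S_2$, we thus have $\tr(W_{SS}^2)\ge l^2m/n^2$. The eigenvalues $x_1\ge\dots\ge x_{2l}$ of $W_{SS}$ are at least $-\alpha_n$ and sum to zero. Therefore
\[
0\le\sum_j(x_j+\alpha_n)(x_1-x_j)=2l\alpha_nx_1-\tr(W_{SS}^2),
\]
which gives $x_1\ge l/(2n)\ge\gamma_0$, where $\gamma_0=\rho/5$. In particular, some unit vector $z$ supported on $S_0$ satisfies $z^{\T}Wz\ge\gamma_0$.

\emph{Step 3: construction of an escaping trajectory.} Let $S'=\{i:|v_i^\circ|=\kappa\}$, and define the closed convex cone
\[
\mathcal K=\{z:\ \supp z\subset S_0\cup S',\quad s_i^\circ z_i\le0\text{ for }i\in S'\}.
\]
For $\omega>0$, the matrix $B(\omega)=(\omega I+C)^{-1}W$ is symmetric. Put
\[
h(\omega)=\max\{z^{\T}B(\omega)z:\ z\in\mathcal K,\ \|z\|=1\}.
\]
The function $h$ is continuous and tends to $0$ as $\omega\to\infty$. Since $\|\omega B(\omega)-W\|\le\Lambda^2/\omega$, Step 2 gives
\[
h(2\Lambda^2/\gamma_0)\ge\kappa_0,\qquad\text{where }\kappa_0=\gamma_0^2/(4\Lambda^2).
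\]
For $0<\kappa\le\kappa_0$, there is thus an $\omega>0$ with $h(\omega)=\kappa$. Let $z$ attain this maximum, and let $w=B(\omega)z$. Then $w\ne0$, because $\ip wz=\kappa$.

The vector $z$ maximizes the quadratic form of $B(\omega)-\kappa I$ over $\mathcal K$. Hence $\ip{w-\kappa z}{z'-z}\le0$ for all $z'\in\mathcal K$. It follows that $w_i=\kappa z_i$ if $i\in S_0$, or if $i\in S'$ and $z_i\ne0$. It also follows that $s_i^\circ w_i\ge0$ if $i\in S'$ and $z_i=0$. All other coordinates have $|v_i^\circ|>\kappa$ and $z_i=0$. Consequently, for some $x_0>0$,
\[
\sigma_\kappa(v^\circ+xw)=s^\circ+xz\qquad\text{for }0\le x\le x_0 .
\]
Since $-Cw+Wz=\omega w$, the function $v(t)=v^\circ+xe^{\omega t}w$ solves (\ref{dyn}) as long as $xe^{\omega t}\le x_0$. Trajectories that start arbitrarily close to $v^\circ$ therefore reach the point $v^\circ+x_0w$. This proves (ii). $\square$

\end{document}
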